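\documentclass{amsproc}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}

\newtheorem{trm}{Theorem}
\newtheorem{lem}[trm]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\z}{\mathcal{Z}}
\newcommand{\GEN}[1]{\langle #1 \rangle}
\newcommand{\inv}{^{-1}}

\title{A short classification of the group rings whose symmetric elements are Lie metabelian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Broche, del R\'{\i}o and Ruiz determined the groups $G$ such that, over a commutative ring $R$ of characteristic zero, the elements of $RG$ fixed by the classical involution form a Lie metabelian set. We give a short, elementary and self-contained proof of their theorem. A positivity argument shows that antisymmetric elements have central squares, and the list of groups is then obtained from a single product with four terms.
\end{abstract}

\maketitle

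\section{Introduction}

An involution $*$ of a ring $A$ singles out the set $A^+$ of symmetric elements ($a^*=a$) and the set $A^-$ of antisymmetric elements ($a^*=-a$). Identities satisfied by either set put strong restrictions on the whole ring. The model result is Amitsur's theorem that an algebra satisfies a polynomial identity as soon as its symmetric elements do \cite{A}.

We consider the group ring $RG$ of a group $G$ over a commutative ring $R$ with identity. It carries the classical involution, which is the $R$-linear extension of $g\mapsto g\inv$. Over fields of characteristic other than $2$, the Lie nilpotence of $RG^+$ was settled in \cite{GS,L}, and Lie solvability was investigated in \cite{LSS} for groups without $2$-elements. The commutativity of $RG^+$ is the subject of \cite{B}, and that of $RG^-$ is the subject of \cite{BP}.

A subset of a ring is \emph{Lie metabelian} if $[[a,b],[c,d]]=0$ for all its elements $a,b,c,d$, where $[a,b]=ab-ba$. For groups without elements of order $2$, this property has been studied for $RG^+$ in \cite{LR,CLS} and for $RG^-$ in \cite{LS,Ba}. The case of $RG^+$ for arbitrary groups in characteristic zero was solved by Broche, del R\'{\i}o and Ruiz, and our purpose is to give a simpler proof of their result.

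\begin{trm}[\cite{BRR}]\label{Main}
Let $G$ be any group and let $R$ be a commutative ring of characteristic $0$. The symmetric elements of $RG$ under the classical involution form a Lie metabelian set if and only if $G$ satisfies at least one of the following conditions.
\begin{enumerate}
\item The elements $g\in G$ with $g^2\ne 1$ generate an abelian subgroup.
\item Some subgroup of index $2$ in $G$ is an elementary abelian $2$-group.
\item There are an abelian subgroup $B$ of index $2$ and an element $x$ of order $4$ with $b^x=b\inv$ for all $b\in B$.
\item The centre of $G$ has index $4$ and equals $\{g\in G: g^2=1\}$.
\end{enumerate}
\end{trm}

The difficulty lies in the necessity of these conditions. The proof in \cite{BRR}, which is the only one we know of, starts from the classifications in \cite{B,BP}. It then expands many double brackets, some with dozens of terms, and examines the possible cancellations case by case. We expand no double bracket in group elements. Instead we use the positivity of the standard inner product on $\Z G$ to replace the Lie metabelian identity by a quadratic one: antisymmetric elements have central squares (Lemma~\ref{Squares}). Applied to two commuting group elements, this gives a rule about conjugacy classes that holds in every quotient of $G$ (Lemma~\ref{Rule}). That rule alone yields the four conditions. No representation theory, finiteness assumption or earlier classification is used.

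Some of the ingredients are not new. Lemma~\ref{Positivity} is the familiar fact that a self-adjoint or skew-adjoint operator has the same kernel as its square. That $[A^+,A^+]$ is stable under bracketing with $A^-$ is standard in the theory of rings with involution, for which see \cite{H}. The products of commuting elements in Lemma~\ref{Rule} also appear in \cite{BRR}, as the generators of a subgroup used there for groups of exponent $4$. Finally, Section~\ref{Suf} follows the sufficiency proof of \cite{BRR} with some shortcuts, and it includes a direct verification of the easy implication of \cite{BP}.

\section{Preliminaries and notation}

We write $g^h=h\inv gh$ and $(g,h)=g\inv h\inv gh$, and we denote the centre of $G$ by $\z$. For subsets $X,Y$ of a ring, $[X,Y]$ is the additive group generated by the brackets $[x,y]$ with $x\in X$ and $y\in Y$. Thus $X$ is Lie metabelian exactly when the elements of $[X,X]$ commute with one another. For $g\in G$ put
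$$\hat g=g+g\inv,\qquad \breve g=g-g\inv .$$

The $R$-module $RG^+$ is spanned by
$$X^+=\{\hat g: g^2\ne 1\}\cup\{g: g^2=1\}.$$
The Lie metabelian identity is multilinear and $\Z G\subseteq RG$, so the identity holds on $RG^+$ if and only if it holds on $\Z G^+$. We therefore take $R=\Z$ from now on, and set
$$S=\Z G^+,\qquad K=\Z G^-.$$
The additive group $K$ is generated by the elements $\breve g$. Directly from the definitions,
\begin{equation}\label{Parity}
[S,S]\subseteq K,\qquad [S,K]\subseteq S,\qquad 2\,\Z G\subseteq S+K,\qquad k^2\in S \text{ for all } k\in K.
\end{equation}

\begin{lem}\label{Positivity}
Let $c\in S\cup K$ and $a\in \Z G$. If $[c,[c,a]]=0$, then $[c,a]=0$.
\end{lem}

\begin{proof}
Consider the positive definite form $\big(\sum a_gg\mid\sum b_gg\big)=\sum a_gb_g$. Left multiplication by $g\in G$ is adjoint to left multiplication by $g\inv$, and the same holds on the right. By linearity, $([c,a]\mid b)=(a\mid [c^*,b])$ for all $b\in\Z G$. Since $c^*=\pm c$, we obtain
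$$([c,a]\mid [c,a])=\pm(a\mid [c,[c,a]])=0.\qedhere$$
\end{proof}

We shall twice meet groups in which $\z$ is an elementary abelian $2$-group containing all squares. In such a group $G/\z$ is abelian, so all commutators lie in $\z$. Hence $(g,h)$ is multiplicative in each variable, and
\begin{equation}\label{Class2}
(g,h)=(h,g),\qquad (gh)^2=g^2h^2(g,h).
\end{equation}

\section{Sufficiency condition}\label{Suf}

We check that each of the conditions (1)--(4) makes $[S,S]$ commutative.

Under (1), all the $\breve g$ lie in the group ring of an abelian subgroup. So $K$ is commutative, and $[S,S]\subseteq K$.

Under (2), let $E$ be the given subgroup. Then $\breve g=0$ for $g\in E$. If $g,h\notin E$, then $\breve g\breve h$ belongs to $\Z E$, on which $*$ is the identity. Hence $\breve g\breve h=(\breve g\breve h)^*=\breve h\breve g$, and again $K$ is commutative.

Under (3), we have $x\notin B$ because $x\neq x\inv$. The elements of $X^+$ supported in $B$ commute with $B$ and with $x$, so they are central. The remaining ones are supported in $G\setminus B$, and the product of any two of them lies in $\Z B$. Thus $[S,S]$ is contained in the commutative ring $\Z B$.

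Under (4), the group $G/\z$ is not cyclic, so it is a four-group and (\ref{Class2}) applies. Choose coset representatives $1,x,y,z$ with $z=xy$. Any two of $x,y,z$ have the same commutator $t=x^2y^2z^2$. The set $X^+$ lies in the span of $1,\hat x,\hat y,\hat z$ over the central subring $\Z[\z]$, so it suffices to show that $[\hat x,\hat y]$, $[\hat x,\hat z]$ and $[\hat y,\hat z]$ commute. For distinct $g,h\in\{x,y,z\}$ we have $\hat g=(1+g^2)g$ and
$$[\hat g,\hat h]=(1+g^2)(1+h^2)(1-t)\,gh .$$
The product of two different brackets from our list, in either order, is therefore a multiple of
$$(1+x^2)(1+y^2)(1+z^2)(1-t).$$
This element is $0$, since $(1+x^2)(1+y^2)(1+z^2)$ is unchanged on multiplication by each of $x^2,y^2,z^2$, and hence by $t$.

\section{Necessary condition}

Throughout this section $S$ is assumed to be Lie metabelian. The argument is organized around the set
$$N(G)=\{u\in G: u^x\in\{u,u\inv\}\text{ for all }x\in G\}.$$
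It contains $\z$, and each $u\in N(G)$ with $u^2=1$ is central.

\bigskip
\noindent\textbf{4.1} \underline{Squares of antisymmetric elements}
\medskip

\begin{lem}\label{Squares}
For every $k\in K$, the element $k^2$ is central in $\Z G$.
\end{lem}

\begin{proof}
For $s,t\in S$ we have $[[s,t],k]=[[s,k],t]+[s,[t,k]]$, which lies in $[S,S]$ by (\ref{Parity}). So if $c\in[S,S]$, then $[c,k]\in [S,S]$, and the hypothesis gives $[c,[c,k]]=0$. By Lemma~\ref{Positivity}, $[c,k]=0$. Thus $k$ commutes with $[S,S]$.

Let $s\in S$. As $k^2\in S$, the bracket $[k^2,s]$ lies in $[S,S]$. It therefore commutes with $k$, and so with $k^2$. Lemma~\ref{Positivity} gives $[k^2,s]=0$. Thus $k^2$ commutes with $S$.

Let $l\in K$. The bracket $[k^2,l]$ lies in $S$, so it commutes with $k^2$. Lemma~\ref{Positivity} gives $[k^2,l]=0$. Hence $k^2$ commutes with $S+K\supseteq 2\,\Z G$, and so it is central.
\end{proof}

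The next lemma is the only information about the group ring that we shall need.

\begin{lem}\label{Rule}
Let $Q$ be $G$ or a quotient of $G$, and let $u,g\in Q$ commute. If $g^2\notin\{1,u^2\}$, then $u\in N(Q)$.
\end{lem}

\begin{proof}
The projection $\Z G\to\Z Q$ is surjective and maps $K$ onto $\Z Q^-$. So the elements of $\Z Q^-$ have central squares, by Lemma~\ref{Squares}. Put $h=g\inv u$. Since $g$ and $h$ commute, $2\breve g\breve h=(\breve g+\breve h)^2-\breve g^2-\breve h^2$ is central, and therefore so is
$$\breve g\breve h=u+u\inv-g^2u\inv-g^{-2}u .$$
By hypothesis $u$ differs from both $g^2u\inv$ and $g^{-2}u$, so its coefficient in this element is positive. Every conjugate of $u$ has the same coefficient, and hence equals $u$ or $u\inv$.
\end{proof}

\medskip
\noindent\textbf{4.2} \underline{Groups in which $N(G)$ has an element with nontrivial square}
\medskip

\begin{lem}\label{Inverted}
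If there is $b\in N(G)$ with $b^2\ne1$, then $G$ satisfies (1) or (3).
\end{lem}

\begin{proof}
The centralizer $B$ of $b$ has index at most $2$. We first show that $B\subseteq N(G)$. Let $c\in B$. If $c^2\ne b^2$, then $c\in N(G)$ by Lemma~\ref{Rule} with $u=c$ and $g=b$. In particular, the elements of $B$ with trivial square are central in $G$. If $c^2=b^2$, then $z=b\inv c$ is such an element. Every conjugate of $c=bz$ then has the form $b^{\pm1}z=c^{\pm1}$, so again $c\in N(G)$.

Fix $x\in G$ and write $b^x=b^{\varepsilon}$ with $\varepsilon=\pm1$. We claim that $c^x=c^\varepsilon$ for all $c\in B$. If this fails for some $c$, then $c^x=c^{-\varepsilon}$ and $c^2\ne1$. The element $(bc)^x=b^\varepsilon c^{-\varepsilon}$ differs from $(bc)^\varepsilon$ because $c^2\ne1$, and from $(bc)^{-\varepsilon}$ because $b^2\neq1$. This is impossible, as $bc\in B\subseteq N(G)$.

Hence $B$ is abelian and every $x\in G\setminus B$ inverts each element of $B$. If all elements outside $B$ have trivial square (in particular, if $B=G$), then (1) holds. Otherwise take $x\notin B$ with $x^2\ne1$. The element $x^2\in B$ is both fixed and inverted by $x$. So $x$ has order $4$ and (3) holds.
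\end{proof}

\medskip
\noindent\textbf{4.3} \underline{Groups in which all elements of $N(G)$ have trivial square}
\medskip

In this subsection we assume that $u^2=1$ for all $u\in N(G)$. Then $N(G)=\z$, and this is an elementary abelian $2$-group. It contains all squares: if $g^2\ne1$, then $g^2\notin\{1,g^4\}$, so Lemma~\ref{Rule} applies with $u=g^2$. Thus commutators are central and multiplicative in each variable, and (\ref{Class2}) holds.

For $u\in G\setminus\z$ define
$$H_u=\{g\in G:(u,g)\in\GEN{u^2}\}=\{g\in G: u^g\in\{u,u\inv\}\}.$$
This is a subgroup containing $u$ and $\z$. It is proper because $u\notin N(G)$.

\begin{lem}\label{Normalizer}
Let $u\in G\setminus\z$ and $g\in G$.
\begin{enumerate}
\item[(a)] If neither $g^2$ nor $(ug)^2$ lies in $\GEN{u^2}$, then $g\notin H_u$ and $[G:H_u]=2$.
\item[(b)] If $g\in H_u$, then $g^2\in\GEN{u^2}$.
\end{enumerate}
\end{lem}

\begin{proof}
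(a) Consider the central subgroup
$$M=\GEN{u^2,(u,g)}=\GEN{u^2}\cup(u,g)\GEN{u^2}.$$
By (\ref{Class2}), the hypothesis says that $g^2\notin M$. In $G/M$ the images of $u$ and $g$ commute, the first has trivial square, and the second does not. By Lemma~\ref{Rule} the image of $u$ lies in $N(G/M)$, so it is central. Hence $(u,x)\in M$ for every $x\in G$, which means that $G=H_u\cup gH_u$. Since $H_u\ne G$, both assertions follow.

(b) By (a), one of $g^2$ and $(ug)^2$ lies in $\GEN{u^2}$. By (\ref{Class2}), these two elements are congruent modulo $\GEN{u^2}$.
\end{proof}

\begin{lem}\label{Noncentral}
If $G$ has a noncentral element of order $2$, then $G$ satisfies (1) or (2).
\end{lem}

\begin{proof}
Suppose that (2) fails, and let $u$ be any noncentral element of order $2$. By Lemma~\ref{Normalizer}(b), $H_u$ is an elementary abelian $2$-group, so its index is not $2$. Lemma~\ref{Normalizer}(a) then shows that $(ug)^2=1$ whenever $g^2\ne1$. In other words, every noncentral element of order $2$ inverts every element with nontrivial square.

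Fix such a $u$, and let $g,h\in G$ with $g^2\ne1\ne h^2$. Then $(ug)^2=1$ and $g^{ug}=g\inv\ne g$, so $ug$ is also a noncentral element of order $2$. Both $u$ and $ug$ invert $h$, and therefore $g$ commutes with $h$. This proves (1).
\end{proof}

\begin{lem}\label{Central}
If $G$ is nonabelian and all its elements of order $2$ are central, then $G$ satisfies (4).
\end{lem}

\begin{proof}
Here $\z=\{g\in G:g^2=1\}$, and it remains to compute the index of $\z$. We claim that, for every $u\notin\z$,
\begin{equation}\label{Hu}
H_u=\{g\in G: g^2\in\GEN{u^2}\}.
\end{equation}
One inclusion is Lemma~\ref{Normalizer}(b). For the other, elements with trivial square are central, so we need only consider $g$ with $g^2=u^2$. Put $v=ug$. By (\ref{Class2}),
$$v^2=(u,g)=(v,u).$$
If $v\in\z$, then $(u,g)=1$. If $v\notin\z$, then $u\in H_v$, and Lemma~\ref{Normalizer}(b) gives $u^2\in\GEN{v^2}$. As $u^2\ne1$, it follows that $u^2=v^2=(u,g)$. In both cases $g\in H_u$, which proves (\ref{Hu}).

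Let $u\notin\z$ and choose $g\notin H_u$. Then $ug\notin H_u$ as well, so (\ref{Hu}) and Lemma~\ref{Normalizer}(a) give $[G:H_u]=2$. The element $g$ is noncentral too, so likewise $[G:H_g]=2$. These two subgroups are distinct, since $g\in H_g\setminus H_u$, and so their intersection has index $4$. Finally, $g^2\ne u^2$ by (\ref{Hu}). Hence $\GEN{u^2}\cap\GEN{g^2}=1$, and (\ref{Hu}) gives $H_u\cap H_g=\z$.
\end{proof}

We can now complete the proof of Theorem~\ref{Main}. Abelian groups satisfy (1), so let $G$ be nonabelian. If some element of $N(G)$ has nontrivial square, then Lemma~\ref{Inverted} gives (1) or (3). Otherwise Lemma~\ref{Noncentral} gives (1) or (2) when $G$ has a noncentral element of order $2$, and Lemma~\ref{Central} gives (4) when it has none. \qed

\medskip

After Lemma~\ref{Squares}, the Lie metabelian hypothesis was used only through the conclusion of that lemma. So the proof also shows that $RG^+$ is Lie metabelian if and only if every antisymmetric element of $\Z G$ has central square.

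\end{document}
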